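\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{hyp}{Hypothesis}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand\RR{\mathbb{R}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\NB{\overline{\mathbb{N}}}
\newcommand\EE{\mathbb{E}}
\newcommand\PP{\mathbb{P}}
\newcommand\eps{\varepsilon}
\newcommand\Id{\mathrm{Id}}
\newcommand\dd{\,\mathrm{d}}
\newcommand\ee{\mathrm{e}}
\newcommand\sA{\mathsf{A}}
\newcommand\sB{\mathsf{B}}
\newcommand\cT{\mathcal{T}}
\newcommand\ft{\mathfrak{t}}
\newcommand\RL{\mathcal{D}_t^{1-\mu}}
\newcommand\oP{o_{\PP}(1)}

\title{From reacting random walkers to age-structured reaction--subdiffusion equations: the kinetic limit and the failure of mass action}
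\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Continuous-time random walks with heavy-tailed residence times are a standard model of subdiffusion in cells, and incompatible equations have been proposed for bimolecular reactions between such walkers. Here, we derive the macroscopic equation from the particle system. The result holds in every dimension $d\ge2$, for all times, and for general pair reactions and conversions between species that share a law of motion. The limit is a nonlinear age-structured system. With many walkers per site, it is the mass-action equation of the physics literature. With few walkers per site, mass action fails, whatever the microscopic reaction rate: the reaction $\sA+\sB$ proceeds at the rate $p_\sA\rho_\sB+\rho_\sA p_\sB$, where $\rho$ is the density and $p$ the renewal flux. For $\sA+\sA\to\emptyset$, we find the exact decay of homogeneous solutions of this equation, and we show that their age distribution converges to a self-similar profile which is not the Dynkin--Lamperti one.
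\end{abstract}

\section{Introduction}

\subsection{Brief model description}

The mean squared displacement of many molecules in living cells grows like $t^\mu$ with $0<\mu<1$ \cite{HF}. Continuous-time random walks explain this by residence times of infinite mean. The density of independent walkers then obeys $\partial_t\rho=D\,\RL\Delta\rho$, where $\RL$ is the Riemann--Liouville derivative \cite{MK}. Because of the memory in this operator, it is not clear what the equation becomes when the walkers react.

Berry, Lepoutre and Mateos Gonz\'alez \cite{BLM} studied the Markovian description in which each walker carries an age $a$, the time since its last jump. Without space or reactions, they obtained rates of convergence of the rescaled age distribution to the Dynkin--Lamperti profile
\[
W_\infty(b)=\frac{b^{-\mu}(1-b)^{\mu-1}}{\Gamma(\mu)\Gamma(1-\mu)},\qquad 0<b<1 .
\]
They proposed the age structure as the means of coupling subdiffusion with reactions. We carry out this coupling starting from the particles, so that the reaction term is an outcome of the analysis.

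The model is the following. Particles live on $\ZZ^d$, $d\ge2$, and each has a species in a finite set $\mathcal S$.
\begin{itemize}
\item \emph{Motion.} Particles move independently. A particle of age $a$ jumps at rate $\beta(a)$ to a uniformly chosen neighbouring site, and its age is reset to $0$. Its residence times $\tau$ thus satisfy $\PP(\tau>a)=\Psi(a)=\exp(-\int_0^a\beta)$.
\item \emph{Pair reactions.} Each pair of particles on the same site is updated at rate $\lambda\in(0,\infty]$. An update turns the species $(i,j)$ into $(i',j')$ with probability $R_{(i,j),(i',j')}$. The value $\lambda=\infty$ means one update each time the two particles come together, time $0$ included; simultaneous updates are made in random order.
\item \emph{Conversions.} Each particle also changes species spontaneously, according to a Markov generator.
\end{itemize}
Reactions change the species only, not the position or the age. For finite $\lambda$ this is a lattice Doi model \cite{Doi}, in which mass action holds exactly at the microscopic level. For $\lambda=\infty$ it is Smoluchowski's model. Using an inert species for removed particles, it includes $\sA+\sB\to\emptyset$, $\sA+\sA\to\sA$, $\sA+\sB\to\mathsf C$, $\sA+\sB\to2\sA$ and $\sA+\sB\rightleftharpoons\mathsf C+\mathsf D$.

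\subsection{Macroscopic equations}

We set
\[
D=\frac1{2d},\qquad \psi(t)=\frac{t^{-\mu}}{\Gamma(1-\mu)},\qquad u(t)=\frac{t^{\mu-1}}{\Gamma(\mu)} ,
\]
and write $*$ for convolution in time, so that $u*\psi=1$ and $\RL f=\partial_t(u*f)$.

Two equations are in common use for $\sA+\sB\to\emptyset$. The first follows from postulating mass action between jumps \cite{VR,SSS,YH,Fedotov}:
\begin{equation}\label{eq_dense}
\partial_t\rho_\sA=D\Delta p_\sA-\rho_\sA\rho_\sB,\qquad
p_\sA=\ee^{-\int_0^t\rho_\sB}\,\RL\big(\ee^{\int_0^t\rho_\sB}\rho_\sA\big).
\end{equation}
The second was proposed for reactions limited by transport \cite{YAL}, following \cite{SWT}:
\begin{equation}\label{eq_YAL}
\partial_t\rho_\sA=\RL\big(D\Delta\rho_\sA-\rho_\sA\rho_\sB\big).
\end{equation}

A heuristic argument suggests that neither describes a dilute system. At any given time almost all walkers are at rest in long sojourns, and a few are making rapid bursts of jumps. A reaction occurs when a walker in a burst finds a resting one. Its rate should therefore be the jump flux $p$ of one species times the density $\rho$ of the other. Moreover, a resting $\sA$ should disappear at the rate $p_\sB$. This leads to
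\begin{equation}\label{eq_dilute}
\partial_t\rho_\sA=D\Delta p_\sA-\big(p_\sA\rho_\sB+\rho_\sA p_\sB\big),\qquad
p_\sA=\ee^{-\int_0^tp_\sB}\,\RL\big(\ee^{\int_0^tp_\sB}\rho_\sA\big).
\end{equation}

For a general network it is simplest to keep the age. Densities are row vectors indexed by $\mathcal S$. Let $G$ be a Markov generator on $\mathcal S$ and $K$ a Markov generator on $\mathcal S^2$. For a vector $v\ge0$, define the Markov generator $K[v]$ on $\mathcal S$ by
\[
K[v]_{ii'}=\sum_{j,j'}v_jK_{(i,j),(i',j')} .
\]
For $\theta\in\{0,1\}$ we consider the following system for $n(t,x,a)$, $0<a<t$:
\begin{equation}\label{eq_system}
\left\{\begin{array}{l}
\partial_tn+\partial_an+\dfrac\mu a\,n=nQ,\qquad Q=G+K[\theta p+(1-\theta)\rho],\medskip\\
p(t,x)=\displaystyle\lim_{a\to0}\frac{n(t+a,x,a)}{\psi(a)},\qquad \rho(t,x)=\int_0^tn(t,x,a)\dd a,\medskip\\
\partial_t\rho=D\Delta p+\rho Q+\theta\,pK[\rho],\qquad \rho(0,\cdot)=\rho^0 .
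\end{array}\right.
\end{equation}
The last line takes the place of the renewal boundary condition. For $\sA+\sB\to\emptyset$, the system reduces to \eqref{eq_dense} if $\theta=0$ and to \eqref{eq_dilute} if $\theta=1$.

The rigorous derivations of subdiffusion equations that we know of do not involve bimolecular reactions. The age-structured equation with jumps has a Hamilton--Jacobi limit \cite{CGM}, and it was recently shown to converge to the linear time-fractional equation \cite{PT1,BGLQ,PT2}. That linear equation also arises from interacting trap models \cite{CFS}. For Brownian particles, kinetic limits go back to \cite{LN,Sznitman,HR}, and they yield mass action. The closest precedent for the reaction term in \eqref{eq_dilute} is in semiconductor physics. Spatially homogeneous multiple-trapping models postulate that recombination needs at least one untrapped partner \cite{OK,TS}. To our knowledge, no nonlinear reaction--subdiffusion equation has previously been derived rigorously from reacting walkers.

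\subsection{Main results}

\begin{hyp}[\textbf{H1}]
The function $\beta$ is positive and bounded, and $a\beta(a)\to\mu\in(0,1)$ as $a\to\infty$. The stochastic matrix $R$ is invariant under exchange of the two particles, and $R^m$ has a limit $R^\infty$ as $m\to\infty$. The datum $\rho^0:\RR^d\to[0,\infty)^{\mathcal S}$ is bounded and continuous.
\end{hyp}

For finite $\lambda$ the convergence of $R^m$ is no restriction, since $(\lambda,R)$ and $(2\lambda,(\Id+R)/2)$ define the same process.

Let $\eps\to0$ and define $T_\eps$ by $\Gamma(1-\mu)\Psi(T_\eps)=\eps^2$. In \emph{macroscopic units}, positions are multiplied by $\eps$, and times and ages are divided by $T_\eps$. In these units, conversions have the generator $G$. Initially all ages are $0$, and the numbers of particles of species $i$ at the sites $x\in\eps\ZZ^d$ are independent Poisson variables with means $\delta\rho_i^0(x)$. Both $\delta$ and the microscopic rate $\lambda$ may depend on $\eps$.

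Let $g$ be the expected number of returns of simple random walk to its starting point in $\lfloor\eps^{-2}\rfloor$ steps. Put
\[
q=1-\EE\,\ee^{-\lambda\tau},\qquad P=\EE\,\ee^{\lambda\tau(R-\Id)}\qquad(q=1\text{ and }P=R\text{ if }\lambda=\infty),
\]
\[
k=\frac q{1+qg},\qquad K_\eps=\frac1k\,(P-\Id)\big(\Id+g(\Id-P)\big)^{-1}.
\]
The relation $1/k=1/q+g$ is a lattice form of the Collins--Kimball formula \cite{CK}.

\begin{hyp}[\textbf{H2}, dilute regime]
$\delta\to0$, $\ \delta k\eps^{-2}\to1$ and $K_\eps\to K$.
\end{hyp}

\begin{hyp}[\textbf{H3}, dense regime]
$\delta\to\infty$ and $\delta\lambda T_\eps\to1$.
\end{hyp}

\begin{rem}
The only real restriction in \textbf{(H2)} is $\delta\to0$. For any $\delta\to0$ and any $\lambda$, the second condition can be met by the choice of $\eps$; it selects the scale on which reactions are visible. The third always holds along a subsequence, and it holds outright for fixed $\lambda$ (see \eqref{eq_K} below). If $R^2=R$, as for the irreversible reactions listed above, then $K_\eps=R-\Id$.
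\end{rem}

\begin{defn}\label{def_sol}
A solution of \eqref{eq_system} on $(0,t_*]$ is a pair $(\rho,p)$ of non-negative measurable functions, with $\rho$ and $t^{1-\mu}p$ bounded, that has the following properties. Let $U(s,t;x)$ solve $\partial_tU=UQ(t,x)$ with $U(s,s;x)=\Id$, and put
\begin{equation}\label{eq_n}
n(t,x,a)=\psi(a)\,p(t-a,x)\,U(t-a,t;x).
\end{equation}
Then $\rho=\int_0^tn\dd a$ almost everywhere, and the last line of \eqref{eq_system}, integrated in time, holds in the sense of distributions.
\end{defn}

\begin{prop}\label{prop_wp}
Under \textbf{(H1)}, with $(\theta,K)$ as in either of the next two theorems, system \eqref{eq_system} has a unique solution on every interval $(0,t_*]$.
\end{prop}

Write $X_w(t)$ and $a_w(t)$ for the macroscopic position and age of a particle $w$. For $\varphi\in C_c(\RR^d\times[0,\infty))$, let
\[
\langle n_i^\eps(t),\varphi\rangle=\frac{\eps^d}\delta\sum_{w\text{ of species }i\text{ at time }t}\varphi\big(X_w(t),a_w(t)\big).
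\]
Our main result is the kinetic limit in the dilute regime.

\begin{thm}\label{thm_dilute}
Assume \textbf{(H1)} and \textbf{(H2)}, and let $n$ solve \eqref{eq_system} with $\theta=1$. Then for all $t>0$, $i\in\mathcal S$ and $\varphi$,
\begin{equation}\label{eq_conv}
\EE\left|\langle n_i^\eps(t),\varphi\rangle-\int_{\RR^d}\int_0^t\varphi(x,a)\,n_i(t,x,a)\dd a\dd x\right|\xrightarrow[\eps\to0]{}0 .
\end{equation}
\end{thm}

The same method justifies the mass-action equation when sites are crowded.

\begin{thm}\label{thm_dense}
Assume \textbf{(H1)} and \textbf{(H3)}. Then \eqref{eq_conv} holds, where $n$ solves \eqref{eq_system} with $\theta=0$ and $K=R-\Id$.
\end{thm}

\begin{rem}
One might expect mass action to hold whenever a reaction needs many contacts, that is, when $q\to0$. Theorem~\ref{thm_dilute} covers this case and shows that it does not. The form of the kinetics is decided by the number of walkers per site.
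\end{rem}

Finally we return to the question of \cite{BLM}, in the presence of a reaction.

\begin{thm}\label{thm_selfsim}
Consider \eqref{eq_system} for $\sA+\sA\to\emptyset$, with $\theta=1$, $K=R-\Id$, $G=0$ and a constant density $\rho^0>0$. Let $c_\mu=\Gamma(1-\mu/2)/\Gamma(1+\mu/2)$. The density of $\sA$ satisfies, for all $t>0$,
\[
\Big(\sqrt{c_\mu t^\mu}+1/\sqrt{\rho^0}\Big)^{-2}\le\rho(t)\le\frac1{c_\mu t^\mu}.
\]
Moreover, there is $C=C(\mu,\rho^0)$ such that for $t\ge2$,
\[
\int_0^1\left|\frac{t\,n(t,tb)}{\rho(t)}-W_*(b)\right|\dd b\le\frac{C\log t}{t^{\mu/2}},\qquad
W_*(b)=\frac{\Gamma(1-\mu/2)}{\Gamma(1-\mu)\Gamma(\mu/2)}\,b^{-\mu}(1-b)^{\mu/2-1}.
\]
\end{thm}

\begin{rem}
The exponent of the decay agrees with the prediction of \cite{TS}. It shows that the dilute limit differs from both usual models, whatever rate constant $\kappa$ they are given. Mass action gives a decay like $1/t$. The analogue of \eqref{eq_YAL} is $\rho=\rho^0-\kappa\,u*\rho^2$, which has no bounded solution of order $t^{-\mu}$, since $u*\rho^2$ would tend to $0$.
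\end{rem}

\subsection{Outline of the paper}

Section~\ref{sec_two} describes the encounters of two walkers. After summing over starting points, this is a question about the range of a random walk, which we treat by the method of Dvoretzky, Erd\H os and Taylor \cite{DE,ET}. Section~\ref{sec_tree} shows that the particles which can influence a given one form a tree in the limit. Interaction trees are a classical tool in kinetic theory \cite{GM}. The difficulty here is that a resting particle meets several partners on the very same site. Section~\ref{sec_limit} identifies the limit and proves Theorems~\ref{thm_dilute} and~\ref{thm_dense}. Section~\ref{sec_selfsim} proves Theorem~\ref{thm_selfsim}. Uniqueness for \eqref{eq_system} is proved in the Appendix.

\section{Structure of the encounters}\label{sec_two}

\subsection{Free walkers}

From now on we fix $t_*>0$ and work on $[0,t_*]$ in macroscopic units. The symbol $\oP$ denotes a quantity that tends to $0$ in probability as $\eps\to0$.

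A walker consists of a \emph{clock}, the sequence of its jump times, and of independent \emph{steps}. Let $Y^\eps(t)$ be its displacement, $a^\eps(t)$ its age, and $\eps^{-2}L^\eps(t)$ its number of jumps up to time $t$. We identify non-decreasing functions with their Stieltjes measures.

Let $\sigma$ be the subordinator with $\EE\,\ee^{-z\sigma_l}=\ee^{-lz^\mu}$, whose L\'evy measure has tail $\psi$. Let $L$ be its inverse, which is continuous, and let $a(t)=t-\sigma_{L(t)-}$. Let $B$ be an independent Brownian motion with generator $D\Delta$, and $Y=B\circ L$. By \textbf{(H1)}, $\Psi$ is regularly varying with index $-\mu$. We use the following classical facts \cite{Bertoin,BGT,MS,DE}.
\begin{itemize}
\item[(F1)] $(Y^\eps,L^\eps,a^\eps(t))$ converges in law to $(Y,L,a(t))$ for each $t>0$, with the uniform topology on paths over $[0,t_*]$. The variable $a(t)/t$ has density $W_\infty$.
\item[(F2)] $1-\EE\,\ee^{-\tau/T_\eps}\sim\eps^2$. By Markov's inequality, $\PP(L^\eps(t_*)\ge l)\le\ee^{t_*-l/2}$ for small $\eps$.
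\item[(F3)] $\EE[\mathrm dL(t)]=u(t)\dd t$, and $\EE[\mathrm dL(s)\dd L(t)]=u(s)u(t-s)\dd s\dd t$ for $s<t$.
\item[(F4)] Simple random walk $(S_j)$ satisfies $\sup_z\PP(S_j=z)\le Cj^{-d/2}$. The sum $g_n=\sum_{j=1}^n\PP(S_j=0)$ converges if $d\ge3$, and is equivalent to a constant times $\log n$ if $d=2$.
\end{itemize}

In the rest of this section we assume \textbf{(H2)}. Since $k\le1/(1+g)$,
\begin{equation}\label{eq_many}
\eps^d/\delta\sim\eps^{d-2}k\longrightarrow0 .
\end{equation}

Let $\xi$ be a Poisson variable with random mean $\lambda\tau$, or $\xi=1$ if $\lambda=\infty$. Then $\PP(\xi\ge1)=q$ and $P=\EE R^\xi$. Let $\hat\xi$ have the law of $\xi$ given $\xi\ge1$, and let $f=1/(1+qg)$. Denote by $\pi_\eps$ the law of a sum of independent copies of $\hat\xi$, the number of terms being $j\ge1$ with probability $f(1-f)^{j-1}$. With $\hat R=\EE R^{\hat\xi}$ we have $P-\Id=q(\hat R-\Id)$, hence
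\begin{equation}\label{eq_K}
K_\eps+\Id=f\hat R\big(\Id-(1-f)\hat R\big)^{-1}=\sum_{m\ge1}\pi_\eps(m)R^m .
\end{equation}
It suffices to prove \eqref{eq_conv} along a subsequence of any given sequence $\eps\to0$. We may therefore assume that $\pi_\eps$ converges weakly to a probability $\pi$ on the compact space $\NB=\{1,2,\dots,\infty\}$. Then
\[
K=\int R^m\,\pi(\mathrm dm)-\Id .
\]
Functions $\chi\in C(\NB)$ are extended by $\chi(0)=0$. This applies in particular to the constant function $1$.

\subsection{The key situation: one walker at rest}

Let $(\xi_j)$ be independent copies of $\xi$, independent of $(S_j)$. We call the visit $j$ \emph{marked} if $\xi_j\ge1$. For an interval $J$ of integers, set
\[
V_J(\chi)=\delta\sum_{z\in\ZZ^d}\chi\Big(\sum_{j\in J,\ S_j=z}\xi_j\Big).
\]

\begin{lem}\label{lem_one}
Let $l_*>0$ and $\chi\in C(\NB)$. Then
\[
\sup_{J\subset[0,l_*\eps^{-2}]}\big|V_J(\chi)-\pi(\chi)\,\eps^2|J|\big|=\oP,
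\]
and $\EE V_J(1)^2$ is bounded uniformly over these $J$ and small $\eps$.
\end{lem}

\begin{proof}
\textbf{Step 1: escape probabilities.} Let $f_n$ be the probability that there is no marked visit to $0$ among the visits $1,\dots,n$. Decomposing according to the last such visit gives
\[
f_n+q\sum_{j=1}^n\PP(S_j=0)f_{n-j}=1 .
\]
Since $f_n$ is non-increasing, $(1+qg_n)f_n\le1$. Now write the identity at rank $(A+1)n$, with $A$ an integer. By (F4) the terms $j>An$ contribute at most $C/A$, so $(1+qg_{An})f_n\ge1-C/A$. As $g_n$ is slowly varying, it follows that
\begin{equation}\label{eq_f}
f_n/f\to1\quad\text{whenever }\eps^2n\to l\in(0,\infty).
\end{equation}
For all $n$ we also have $f_n/f\le1+(g-g_n)_+\le C\big(1+|\log(\eps^2(n+1))|\big)$.

\textbf{Step 2: the mean.} Let $|J|=n$ with $\eps^2n\to l>0$. Count each site at its first marked visit, and reverse time before that visit. This gives
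\[
\EE V_J(\chi)=\delta q\sum_{j=0}^{n-1}f_j\,\EE\chi(M_{n-1-j}),\qquad M_i=\hat\xi+\sum_{1\le j\le i,\ S_j=0}\xi_j ,
\]
where $\hat\xi$ is independent of the rest. The probability of at least $m$ marked returns to $0$ in $i$ steps lies between $(1-f_{\lfloor i/m\rfloor})^m$ and $(1-f_i)^m$. If $\eps^2i$ has a positive limit, both bounds are $(1-f)^m+o(1)$ by \eqref{eq_f}. Given the marked returns, the corresponding $\xi_j$ are independent copies of $\hat\xi$. Hence the law of $M_i$ tends to $\pi$. Since $\delta qf=\delta k\sim\eps^2$, dominated convergence yields $\EE V_J(\chi)\to l\,\pi(\chi)$.

\textbf{Step 3: concentration.} The number of sites first marked after the visit $j$ is at most the number of sites that receive a marked visit after $j$. The latter is independent of the history up to $j$. Expanding the square, we get
\[
\EE V_J(1)^2\le\delta\,\EE V_J(1)+2\big(\EE V_J(1)\big)^2\longrightarrow2l^2 .
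\]
Cut $J$ into $b$ blocks $J_1,\dots,J_b$ whose lengths differ by at most one. Only sites marked in several blocks break additivity, so
\[
\Big|V_J(\chi)-\sum_iV_{J_i}(\chi)\Big|\le3\|\chi\|_\infty\Big(\sum_iV_{J_i}(1)-V_J(1)\Big).
\]
By Step 2, the mean of the right-hand side tends to $0$. The $V_{J_i}(\chi)$ are independent, so the variance of their sum is at most $2\|\chi\|_\infty^2l^2/b+o(1)$. Letting $b\to\infty$ shows that $V_J(\chi)\to l\,\pi(\chi)$ in probability.

Finally, adjoining an interval $J'$ to $J$ changes $V_J(\chi)$ by at most $2\|\chi\|_\infty V_{J'}(1)$, and $V_{J'}(1)$ is increasing in $J'$. Uniformity follows by rounding the endpoints of $\eps^2J$ to a fine fixed grid.
\end{proof}

\subsection{Two moving walkers}

To each pair of walkers we attach a set $\Xi$ of times, called \emph{marks}. It is an independent Poisson process of rate $\lambda T_\eps$ if $\lambda<\infty$. If $\lambda=\infty$, it consists of $0$ and the jump times of the two walkers. The pair is updated at the marks at which the two share a site. In both cases, clocks and marks are jointly independent of the steps.

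Take two independent walkers, and put $Z=Y_1^\eps-Y_2^\eps$ and $\bar L^\eps=L_1^\eps+L_2^\eps$. For an interval $I\subset[0,t_*]$, let
\[
M_I(z)=\#\{t\in\Xi\cap I:Z(t)=z\},\qquad N_I(\chi)=\delta\sum_z\chi(M_I(z)).
\]
Thus $M_I(z)$ is the number of updates during $I$ if the second walker starts at $z$ and the first at $0$. We omit $I$ when $I=[0,t_*]$. If $M(z)\ge1$, let $t^-(z)$ and $t^+(z)$ be the times of the first and last of these updates.

\begin{defn}
The encounter measure $\Lambda^\eps$ on $[0,t_*]^2\times\NB$ is given by
\[
\Lambda^\eps(F)=\delta\sum_{z:\,M(z)\ge1}F\big(t^-(z),t^+(z),M(z)\big).
\]
\end{defn}

\begin{prop}\label{prop_two}
The total mass $N(1)$ of $\Lambda^\eps$ is bounded in $L^2$. For every continuous $F$,
\[
\Lambda^\eps(F)=\iint F(t,t,m)\dd\bar L^\eps(t)\,\pi(\mathrm dm)+\oP .
\]
\end{prop}

\begin{proof}
\textbf{Step 1: a rough bound.} We claim that, uniformly over intervals $I$,
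\begin{equation}\label{eq_rough}
N_I(1)\le2\bar L^\eps(I)+\oP .
\end{equation}

Suppose first that $qg\le1$, so that $\delta q\le2\delta k\sim2\eps^2$. Each interval between consecutive jumps of $Z$ is contained in the sojourn, of one of the two walkers, that starts with it. Hence $N_I(1)/\delta$ is at most one plus the number of sojourns that start in $I$ and contain a mark. For each walker, the successive sojourns contain a mark independently with probability $q$. Over $O(\eps^{-2})$ sojourns, $\delta$ times the number of successes has variance $O(\delta)$. Kolmogorov's inequality and (F2) give \eqref{eq_rough}.

Suppose now that $qg>1$, so that $\delta\le(2+o(1))\eps^2(1+g)$. We bound $N_I(1)/\delta$ by the number of sites visited by $Z$ during $I$. The steps of $Z$ form a simple random walk independent of the clocks. Lemma~\ref{lem_one}, applied with $\xi\equiv1$ and with $\eps^2(1+g)$ in place of $\delta$, gives \eqref{eq_rough}.

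In either case, split the count just used into blocks of $\lceil\eps^{-2}\rceil$ sojourns or steps. After multiplication by $\delta$, the contribution of a block is bounded in $L^2$. It is independent of the event that the block starts before $t_*$, and by (F2) the probability of this event decays exponentially with the rank of the block. Minkowski's inequality gives the $L^2$ bound.

\textbf{Step 2: the walkers do not move at the same time.} Cut $[0,t_*]$ into cells of length $h$. Call a cell \emph{mixed} if both walkers jump in it. A walker jumps in $(t-h,t]$ exactly when its age at time $t$ is less than $h$. By independence and (F1)--(F3),
\begin{equation}\label{eq_mixed}
\limsup_{\eps\to0}\EE\,\bar L^\eps(\text{mixed cells})\le2\int_0^{t_*}u(s)\int_0^{\min(1,h/s)}W_\infty(b)\dd b\dd s\xrightarrow[h\to0]{}0 .
\end{equation}
In a cell $I$ that is not mixed, at most one walker moves. Then $N_I(\chi)$ differs by $O(\delta)$ from $V_J(\chi)$, where $J$ indexes the sojourns of that walker contained in $I$. Here $\xi_j$ is the number of marks in its $j$th sojourn, or $1$ if $\lambda=\infty$. Since Lemma~\ref{lem_one} is uniform in $J$, on such cells
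\begin{equation}\label{eq_cell}
N_I(\chi)=\pi(\chi)\bar L^\eps(I)+\oP .
\end{equation}

\textbf{Step 3: few sites are marked in two cells.} Let the cell $I$ precede the cell $I'$, and let $\eta>0$. Remove from $I'$ its initial part, up to the $\lceil\eta\eps^{-2}\rceil$th jump of $Z$ in $I'$, and call $I''$ the possibly empty remainder. By \eqref{eq_rough}, $N_{I'\setminus I''}(1)\le2\eta+\oP$.

Condition on the clocks, the marks and all the steps except the removed ones. Then $Z(\Xi\cap I)$ is fixed, and $Z(\Xi\cap I'')$ is a fixed set translated by the sum of the removed steps. By (F4), $\delta$ times the size of their intersection has conditional mean at most
\[
C\eta^{-d/2}\,\frac{\eps^d}\delta\,N_I(1)\,N_{I''}(1),
\]
which is $\oP$ by \eqref{eq_many}. As $\eta$ is arbitrary, $\delta$ times the number of sites marked in two different cells is $\oP$.

\textbf{Step 4: conclusion.} By density we may take $F=F_0(t^-,t^+)\chi(m)$. Choose a point $t_I$ in each cell. By Step 3, $\Lambda^\eps(F)$ differs from $\sum_IF_0(t_I,t_I)N_I(\chi)$ by at most $\omega(h)N(1)+\oP$, where $\omega(h)\to0$ as $h\to0$. We use \eqref{eq_rough} and \eqref{eq_mixed} on the mixed cells and \eqref{eq_cell} on the others. Letting $\eps\to0$ and then $h\to0$ concludes the proof.
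\end{proof}

\section{Convergence to a tree of encounters}\label{sec_tree}

In this section and the next, either \textbf{(H2)} holds and $\theta=1$, or \textbf{(H3)} holds and $\theta=0$. In the second case $\pi$ denotes the Dirac mass at $1$, so that again $K=\int R^m\pi(\mathrm dm)-\Id$. We use the marking theorem and the Mecke formula for Poisson processes \cite{LP}.

We add an inert species so that $\sum_i\rho_i^0$ equals a constant $c>0$. This affects neither the other particles nor their equations. The starting points now form a homogeneous Poisson cloud, and a particle starting at $x$ has an initial species of law $\rho^0(x)/c$.

For fixed $\eps$ the dynamics is well defined by Harris's argument \cite{Harris}. Let $j$ be the number of jumps of a walker in a time interval. If the interval is short enough, uniformly in $[0,t_*]$, then $c\delta\,\EE[(1+j)^2;j\ge1]<1$. The sets visited by the moving particles then form a subcritical percolation, and the system splits into finite clusters.

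\subsection{The branching approximation}

Two particles are \emph{linked} if they share a site at one of their marks in $[0,t_*]$. Links do not depend on the species.

Fix $r\ge1$. We build a random tree $\cT_r^\eps$ whose root is a walker started at $x\in\eps\ZZ^d$. Each vertex $v$ of depth less than $r$ receives a fresh independent copy of the cloud. Its children, listed in random order, are the particles of that copy linked to $v$. The edge $e$ from $v$ to a child $w$ carries the first and last update times and the number of updates, $(t_e^-,t_e^+,m_e)$. The starting points satisfy
\begin{equation}\label{eq_start}
x_w=x_v+Y_v^\eps(t_e^-)-Y_w^\eps(t_e^-).
\end{equation}
The children of $v$ form a Poisson process. Its intensity is obtained by sampling a free walker $w$ and the marks of the pair, and then integrating against $c\Lambda_e^\eps$, where $\Lambda^\eps_e$ is the encounter measure of the pair.

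The limit tree $\cT$ is built in the same way, without restriction on the depth. Its vertices carry copies of $(Y,L)$, its edges have $t_e^-=t_e^+=t_e$, and $\Lambda_e^\eps$ is replaced by
\[
\Lambda_e(\mathrm dt,\mathrm dm)=\big[\theta\dd L_v(t)+\theta\dd L_w(t)+(1-\theta)\dd t\big]\,\pi(\mathrm dm).
\]
Its truncation $\cT_r$ at depth $r$ is finite. Since these measures have no atoms in time, the $t_e$ are almost surely distinct.

\begin{lem}\label{lem_tree}
The tree $\cT_r^\eps$ converges in law to $\cT_r$, jointly with the paths $(Y_v^\eps,L_v^\eps)$, the age of the root at time $t_*$ and the triples $(t_e^-,t_e^+,m_e)$.
\end{lem}

\begin{proof}
Let $\ft$ be a finite ordered tree of height at most $r$, in which $v$ has $d_v$ children. For a bounded function $F$ of the data, the explicit law of a finite Poisson process gives
\begin{equation}\label{eq_tree}
\EE\big[F;\ \cT_r^\eps\text{ has shape }\ft\big]
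=\EE\bigg[\prod_{\mathrm{depth}(v)<r}\frac{c^{d_v}\ee^{-\gamma_v^\eps}}{d_v!}\int F\,\prod_e\mathrm d\Lambda_e^\eps\bigg].
\end{equation}
On the right, the vertices carry independent free walkers, and $\gamma_v^\eps$ is the mean number of children of $v$ given its path.

Let $F$ be continuous. In the dilute regime, Proposition~\ref{prop_two} and (F2) show that
\[
\gamma_v^\eps-c\big(L_v^\eps(t_*)+\EE L(t_*)\big)\to0\quad\text{in }L^1 .
\]
By (F1) and Proposition~\ref{prop_two}, the variable inside the right-hand side of \eqref{eq_tree} converges in law to its analogue for $\cT_r$.

In the dense regime we first integrate over the marks. As $\lambda T_\eps\to0$ and $\delta\lambda T_\eps\to1$, configurations with two or more marks contribute $O(\delta\lambda^2T_\eps^2)=o(1)$. So the mean of $\Lambda_e^\eps$ given the paths tends to $\Lambda_e$ in total variation, uniformly in the paths. The same convergence in law follows.

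For $F=1$, Fatou's lemma shows that the lower limit of the probability of each shape is at least its probability under $\cT_r$. Both families of probabilities sum to $1$, so they converge. The non-negative variables in \eqref{eq_tree} with $F=1$ are therefore uniformly integrable, and the expectations converge for all bounded continuous $F$.
\end{proof}

\subsection{Absence of cycles}

Give fresh marks to all pairs of vertices that are not joined by an edge. A link between such a pair is called an \emph{extra link}.

\begin{lem}\label{lem_cycle}
(i) The probability that $\cT_r^\eps$ has an extra link tends to $0$.

(ii) Let $b_\eps(z)$ be the probability of a link between two independent trees rooted at $x$ and $x+z$. Then $\eps^d\sum_{|z|\le A}b_\eps(z)\to0$ for every $A$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem_tree} we may fix the shapes. In the dense regime, a given pair has a mark with probability at most $\lambda T_\eps t_*\to0$, which proves both claims. We turn to the dilute regime.

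(i) Fix a path $v_0,\dots,v_\ell$ in the shape $\ft$, with $\ell\ge2$. Let $t_i$ be the time $t^-$ of the edge $v_{i-1}v_i$. The two ends of that edge share a site at time $t_i$. With the convention $t_0=t_{\ell+1}=s$, we thus have
\begin{equation}\label{eq_loop}
X_{v_0}(s)-X_{v_\ell}(s)=\sum_{i=0}^\ell\big(Y_{v_i}^\eps(t_i)-Y_{v_i}^\eps(t_{i+1})\big).
\end{equation}
This is a signed sum of at least $\eps^{-2}\Upsilon^\eps$ distinct steps, where
\[
\Upsilon^\eps=\inf_{s\in[0,t_*]}\sum_{i=0}^\ell\big|L_{v_i}^\eps(t_i)-L_{v_i}^\eps(t_{i+1})\big| .
\]

We first show that the corresponding quantity $\Upsilon$ in $\cT_r$ is almost surely positive. The measure $\mathrm dL_v$ does not charge the countably many closed intervals on which $L_v$ is constant. So each $t_e$ is a point of strict increase, on both sides, for $L_v$ at one end $v$ of $e$ at least. Suppose that the sum vanishes for some $s$. Then $L_{v_1}$ is constant between $t_1$ and $t_2\ne t_1$. Hence $t_1$ is a point of strict increase of $L_{v_0}$, which forces $s=t_1$. In the same way $s=t_\ell$. This contradicts $t_1\ne t_\ell$.

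By Lemma~\ref{lem_tree}, it is therefore enough to treat the event $\Upsilon^\eps>2\eta$, for fixed $\eta>0$. Cut $[0,t_*]$ into cells of length $h$. For small $h$, outside an event of small probability, we also have $L_v^\eps(I)\le\eta/|\ft|^2$ for all vertices $v$ and cells $I$. Here $|\ft|$ is the number of vertices.

Assign a cell $I_e$ to the time $t_e^-$ of each edge of $\ft$, and a cell $I_0$ to $s$. The steps that occur in \eqref{eq_loop} and are made outside all the assigned cells depend only on the assignment and the clocks, and so do their signs. We call them \emph{free}. On the events above there are at least $\eta\eps^{-2}$ free steps, and we only consider assignments with this property.

We now work on the right-hand side of \eqref{eq_tree}, where the walkers are independent. Condition on the clocks, the marks and the steps made in the assigned cells. For each edge $e$, keep only those marks in $I_e$ at which the difference $Z$ of the two displacements takes a value not taken at an earlier mark of $I_e$. The kept marks are determined by the conditioning. There are $N_{I_e}(1)/\delta$ of them, and they include all the times $t^-(z)$ that lie in $I_e$. Do the same for the pair $v_0v_\ell$ in $I_0$. If this pair shares a site at a mark of $I_0$, it does so at a kept mark.

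For each choice of kept marks, the free steps and (F4) show that \eqref{eq_loop} vanishes with conditional probability at most $C\eta^{-d/2}\eps^d$. Consider the mass that $\prod_e\Lambda_e^\eps$ gives to the configurations with this assignment in which $v_0$ and $v_\ell$ are linked. Its conditional mean is at most
\[
C\eta^{-d/2}\,\frac{\eps^d}\delta\,N_{I_0}(1)\prod_eN_{I_e}(1),
\]
where each factor refers to its own pair. This is $\oP$ by \eqref{eq_many} and Proposition~\ref{prop_two}. There are finitely many assignments and paths. The uniform integrability in \eqref{eq_tree} now gives (i).

(ii) Moving a root translates its tree. Given the two trees up to translation, and the marks, a given pair of vertices is linked for exactly $N(1)/\delta$ values of $z$. The variable $N(1)$ is tight for free walkers. By the uniform integrability in \eqref{eq_tree}, it remains tight for vertices of the trees. So the proportion of sites $|z|\le A$ that produce a link is $\oP$ by \eqref{eq_many}, and its mean tends to $0$.
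\end{proof}

\subsection{Finite depth of influence}

A \emph{descending chain} of length $r$ is a path of $r$ edges from the root whose times decrease strictly.

\begin{lem}\label{lem_chain}
The mean number of descending chains of length $r$ in $\cT$ is at most $(2ct_*^\mu)^r/\Gamma(1+r\mu)$ if $\theta=1$, and equals $(ct_*)^r/r!$ if $\theta=0$. In particular it tends to $0$ as $r\to\infty$.
\end{lem}

\begin{proof}
The case $\theta=0$ is immediate. For $\theta=1$ the mean is
\[
c^r\,\EE\int_{t_*>t_1>\dots>t_r>0}\ \prod_{i=1}^r\mathrm d(L_{i-1}+L_i)(t_i),
\]
with independent copies $L_0,\dots,L_r$ of $L$. Expand the product into $2^r$ terms. In each term, $L_i$ appears at most twice, and then at the consecutive times $t_i$ and $t_{i+1}$. By (F3), each $t_i$ contributes a factor $u(t_i)$ or $u(t_i-t_{i+1})$, where $t_{r+1}=0$. Since $u$ decreases, each term is at most
\[
\int\prod_{i=1}^ru(t_i-t_{i+1})\dd t_1\cdots\mathrm dt_r=\frac{t_*^{r\mu}}{\Gamma(1+r\mu)} .\qedhere
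\]
\end{proof}

\section{Convergence towards the macroscopic system}\label{sec_limit}

\subsection{Law of large numbers}

We put species on $\cT$, with the root started at $x\in\RR^d$ and the other starting points given by \eqref{eq_start}. Each vertex $v$ starts with a species of law $\rho^0(x_v)/c$ and undergoes conversions with generator $G$. At time $t_e$, the two ends of $e$ are updated with the matrix $R^{m_e}$.

The species of a child just before it meets its parent depends only on its own subtree, and only on earlier edges. So the species of the root depends only on vertices that lie on descending chains. By Lemma~\ref{lem_chain} there are finitely many, and it is well defined. Let the row vector $H_t(x,\omega)$ be its law at time $t$, given the path $\omega=(Y,L)$ of the root. We write $X_t=x+Y(t)$.

\begin{prop}\label{prop_lln}
As $\eps\to0$,
\[
\langle n_i^\eps(t_*),\varphi\rangle\longrightarrow c\int_{\RR^d}\EE\big[\varphi(X_{t_*},a(t_*))\,H_{t_*}(x,\omega)_i\big]\dd x\qquad\text{in }L^1(\PP).
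\]
\end{prop}

\begin{proof}
Add to the cloud a particle started at $x^\eps$, where $x^\eps\to x$. Explore the graph of links from it, breadth first, up to distance $r$. When a vertex $v$ is treated, the new particles linked to it form a Poisson process. Its intensity is that of the children of $v$ in $\cT_r^\eps$, restricted to particles not linked to a vertex treated earlier. We may thus generate them from $\cT_r^\eps$, by discarding the children that have such a link. If there is no extra link, nothing is discarded, and the ball of radius $r$ in the graph of links is $\cT_r^\eps$. By Lemma~\ref{lem_cycle}(i), this has probability tending to $1$.

By Lemma~\ref{lem_tree}, with probability tending to $1$, the intervals $[t_e^-,t_e^+]$ are disjoint and no vertex undergoes a conversion during any of them. Suppose also that there is no descending chain of length $r$ for the times $t_e^-$. Then the particles outside the ball have no influence on the root. Its species is given by the same finite recursion as in $\cT$, with $R^{m_e}$ applied at time $t_e^-$.

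The law produced by this recursion is a polynomial in the entries of the vectors $\rho^0(x_v)$, the matrices $R^{m_e}$, and the matrices $\ee^{sG}$, where $s$ ranges over the gaps between the times $0$, $t_e^-$ and $t_*$. It is a continuous function of the data wherever the paths are continuous and the times distinct. We apply Lemma~\ref{lem_tree}, and then let $r\to\infty$ using Lemma~\ref{lem_chain}. Writing $\Phi$ for the value of $\varphi$ at the final position and age of the added particle, multiplied by the indicator that its species is $i$, we obtain
\[
\EE\,\Phi\longrightarrow\EE\big[\varphi(X_{t_*},a(t_*))\,H_{t_*}(x,\omega)_i\big].
\]

Now add two particles. The same exploration couples their balls with two independent trees, unless there is an extra link or a link between the trees. By Lemma~\ref{lem_cycle}, the mean of the product of the two variables $\Phi$ factorises in the limit, on average over starting points in a bounded set.

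Consider the part of $\langle n_i^\eps(t_*),\varphi\rangle$ due to particles started in $\{|x|\le A\}$. By the Mecke formula, its mean tends to the announced integral restricted to $|x|\le A$. Its second moment tends to the square of this limit, because the diagonal term is $O(\eps^d/\delta)$. Finally, if $\varphi$ is supported in $\{|x|\le A_0\}$, translation invariance bounds the $L^1$ norm of the remaining part by $C\,\PP(|Y^\eps(t_*)|\ge A-A_0)$. By (F1), this is uniformly small for large $A$.
\end{proof}

\subsection{Identification of the limit}

By (F3) we can disintegrate $\PP(\mathrm d\omega)\dd L(t)=u(t)\dd t\,\PP^t(\mathrm d\omega)$, where each $\PP^t$ is a probability. Define
\begin{equation}\label{eq_rhop}
\rho(t,x)=c\,\EE\,H_t(x-Y(t),\omega),\qquad p(t,x)=c\,u(t)\,\EE^tH_t(x-Y(t),\omega).
\end{equation}
These vectors are non-negative, and their entries sum to $c$ and $cu(t)$ respectively.

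\begin{prop}\label{prop_ident}
The pair $(\rho,p)$ solves \eqref{eq_system} on $(0,t_*]$. With $n$ given by \eqref{eq_n}, for $0<t\le t_*$,
\begin{equation}\label{eq_age}
c\int\EE\big[\varphi(X_t,a(t))H_t(x,\omega)\big]\dd x=\int\!\!\int_0^t\varphi(x,a)\,n(t,x,a)\dd a\dd x .
\end{equation}
\end{prop}

\begin{proof}
\textbf{Step 1: the equation for $H$.} Condition on the path $\omega$ of the root. A child with path $\omega'$, met at time $t$, starts at $X_t-Y'(t)$. The subtrees of the children are conditionally independent. The species of this child just before $t$ has law $H_t(X_t-Y'(t),\omega')$; indeed $H$ is continuous in $t$, because the intensities have no atoms.

Integrate over $\omega'$ and use \eqref{eq_rhop}. By the marking theorem, the triples formed by $t_e$, the species $j$ of the child and $m_e$ make up a Poisson process with intensity
\[
\big[\theta\rho_j(t,X_t)\dd L(t)+\theta p_j(t,X_t)\dd t+(1-\theta)\rho_j(t,X_t)\dd t\big]\,\pi(\mathrm dm).
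\]
The species of the root is thus a time-inhomogeneous Markov chain. Its forward equation is
\begin{equation}\label{eq_H}
\mathrm dH_t=H_t\,Q(t,X_t)\dd t+\theta\,H_t\,K[\rho(t,X_t)]\dd L(t),\qquad H_0=\rho^0(x)/c .
\end{equation}
In particular $H$ has bounded variation, and $H_t$ depends only on the path up to time $t$.

\textbf{Step 2: the balance law.} Let $\zeta\in C_c^\infty(\RR^d)$. Given $L$, the process $\zeta(X_t)-D\int_0^t\Delta\zeta(X_s)\dd L(s)$ is a continuous martingale. By the product rule,
\[
\EE[\zeta(X_t)H_t]=\zeta(x)H_0+D\,\EE\int_0^t\Delta\zeta(X_s)H_s\dd L(s)+\EE\int_0^t\zeta(X_s)\dd H_s .
\]
Insert \eqref{eq_H} and integrate against $c\dd x$. By \eqref{eq_rhop}, the integrals in $\mathrm ds$ produce $\rho$ and those in $\mathrm dL(s)$ produce $p$. Therefore
\[
\int\zeta\rho(t)=\int\zeta\rho^0+\int_0^t\!\!\int\Big(D\,p\,\Delta\zeta+\big(\rho Q+\theta\,pK[\rho]\big)\zeta\Big).
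\]

\textbf{Step 3: the age structure.} Almost surely there is a unique $l$ with $\sigma_{l-}<t<\sigma_l$. Put $s=\sigma_{l-}$. On $[s,t]$, both $L$ and $X$ are constant, so \eqref{eq_H} gives $H_t=H_sU(s,t;X_s)$. As a process indexed by $l$, the triple $(s,X_s,H_s)$ is predictable. The compensation formula for the jumps of $\sigma$ \cite{Bertoin} yields
\[
\EE\big[\varphi(X_t,a(t))H_t\big]=\EE\int_0^t\psi(t-s)\,\varphi(X_s,t-s)\,H_s\,U(s,t;X_s)\dd L(s).
\]
Integrating against $c\dd x$ gives \eqref{eq_age}. Taking $\varphi$ independent of $a\in[0,t]$ gives $\rho=\int_0^tn\dd a$.
\end{proof}

This proves the existence part of Proposition~\ref{prop_wp}. By the uniqueness proved in the Appendix, the solution depends neither on $t_*$ nor on the subsequence used to define $\pi$. Since $t_*$ is arbitrary, Propositions~\ref{prop_lln} and~\ref{prop_ident} prove Theorems~\ref{thm_dilute} and~\ref{thm_dense}.

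\section{Rate of convergence towards the profile $W_*$}\label{sec_selfsim}

We use a standard comparison principle.

\begin{lem}\label{lem_comp}
Let $v$ be continuous and satisfy $v=v_0-u*(bv)$, where $v_0\ge0$ is a constant and $0\le b(t)\le A$. Then $0\le v\le v_0$.
\end{lem}

\begin{proof}
In terms of Mittag-Leffler functions, the equation is equivalent to
\[
v=v_0E_\mu(-At^\mu)+\big(t^{\mu-1}E_{\mu,\mu}(-At^\mu)\big)*\big((A-b)v\big).
\]
Both functions $E_\mu$ and $E_{\mu,\mu}$ are non-negative on the negative axis. The Neumann series of this Volterra equation thus shows that $v\ge0$. The original equation then gives $v\le v_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_selfsim}]
By uniqueness the solution does not depend on $x$. Let $y(t)=\exp\int_0^tp$, which is locally absolutely continuous. For the species $\sA$, the system reads
\[
\rho'=-2p\rho,\qquad n(t,a)=\frac{\psi(a)\,y'(t-a)}{y(t)} .
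\]
Hence $\rho=\rho^0/y^2$ and $\psi*y'=\rho^0/y$. Convolving with $u$, we obtain
\begin{equation}\label{eq_y}
y=1+\rho^0\,u*(1/y).
\end{equation}

For $\eta>1$, the function $y_\eta(t)=\eta\,y(\eta^{-2/\mu}t)$ solves \eqref{eq_y} with the constant term $1$ replaced by $\eta$. Lemma~\ref{lem_comp} with $b=\rho^0/(yy_\eta)$ gives $0\le y_\eta-y\le\eta-1$. Differentiating at $\eta=1$, we get
\begin{equation}\label{eq_ineq}
\frac\mu2\,(y-1)\le t\,y'\le\frac\mu2\,y\qquad\text{for almost every }t .
\end{equation}
So $t^{-\mu/2}y$ is non-increasing, while $t^{-\mu/2}(y-1)$ is positive and non-decreasing. They have a common limit $\kappa>0$, and $y_*=\kappa t^{\mu/2}$ satisfies
\[
y-1\le y_*\le y .
\]
Divide \eqref{eq_y} by $t^{\mu/2}$ and let $t\to\infty$. By dominated convergence,
\[
\kappa=\frac{\rho^0}\kappa\int_0^1u(1-s)\,s^{-\mu/2}\dd s=\frac{\rho^0c_\mu}\kappa .
\]
This gives the bounds on $\rho=\rho^0/y^2$.

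By \eqref{eq_ineq}, both $ty'$ and $ty_*'=\mu y_*/2$ lie between $\mu(y-1)/2$ and $\mu y/2$. Hence $|y'-y_*'|\le\mu/(2t)$. In the variable $s=t(1-b)$, the two probability densities to be compared are the normalisations of $\psi(t-s)y'(s)$ and $\psi(t-s)y_*'(s)$ on $(0,t)$. The second function has mass $\rho^0/y_*(t)$. The $L^1$ distance between the densities is therefore at most
\[
\frac{2y_*(t)}{\rho^0}\int_0^t\psi(t-s)\,|y'-y_*'|(s)\dd s
\le Ct^{\mu/2}\Big(t^{-\mu}+\int_1^t\frac{\psi(t-s)}s\dd s\Big)\le\frac{C\log t}{t^{\mu/2}}
\]
for $t\ge2$.
\end{proof}

\section{Future developments}

Our proofs use the fact that reactions do not alter the trajectories. They do not cover species with different laws of motion, or reactions that reset the age as in \cite{VR}. When a reaction changes the motion, the bound $\sum_ip_i\le cu$ is no longer automatic, and a substitute is needed even for global existence.

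Two regimes remain open. When $\delta$ is of order one, several resting particles share a site and the graph of links has cycles. We expect a limit in which each site acts as a small stochastic reactor fed by the flux $p$. In dimension one with fixed $\lambda$, condition \eqref{eq_many} fails and we do not expect a deterministic limit.

Finally, Theorem~\ref{thm_selfsim} takes the limit $\eps\to0$ before $t\to\infty$. It suggests that for $d\ge3$, at a fixed initial density, the number of annihilating walkers per site is equivalent to $\Gamma(1-\mu)\Psi(t)/(c_\mu k)$, with $k$ computed from $g=\lim g_n$. We have not proved this exchange of limits.

\section{Appendix}

\subsection*{Uniqueness for system \eqref{eq_system}}

We use the $\ell^1$ norm on row vectors and the induced norm on matrices, and write $\|\cdot\|$ for the essential supremum in $x$. Constants may depend on $t_*$ and on the bounds in Definition~\ref{def_sol}.

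\textbf{Step 1: an equation for $p$.} Since $Q$ is a Markov generator and $\|Q(t)\|\le Ct^{\mu-1}$, the matrices $U$ are stochastic and
\begin{equation}\label{eq_U}
\|U(s,t)-\Id\|\le C(t^\mu-s^\mu)\le Ct^{\mu-1}(t-s).
\end{equation}
For $s>0$, the map $t\mapsto\psi(t-s)(U(s,t)-\Id)$ is thus absolutely continuous and vanishes at $t=s$. By \eqref{eq_n} and Fubini's theorem,
\[
\rho-\psi*p=\int_0^t(\rho Q-J),\qquad J(t)=\int_0^t|\psi'(t-s)|\,p(s)\big(U(s,t)-\Id\big)\dd s ,
\]
and $\|J(t)\|\le Ct^{\mu-1}$ by \eqref{eq_U}. Subtracting this from the balance law gives
\begin{equation}\label{eq_p}
\psi*p=\rho^0+\int_0^t(D\Delta p+F),\qquad F=\theta\,pK[\rho]+J .
\end{equation}

\textbf{Step 2: the linear estimate.} Denote by a tilde the difference of the quantities attached to two solutions. Then $\tilde p$ solves \eqref{eq_p} with datum $0$ and source $\tilde F$. The positive measure
\[
\mathcal G(\mathrm dt,\mathrm dx)=\int_0^\infty\PP(\sigma_l\in\mathrm dt,\ B_l\in\mathrm dx)\dd l
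\]
has time marginal $u(t)\dd t$, and its Laplace--Fourier transform at $(z,\zeta)$ is $(z^\mu+D|\zeta|^2)^{-1}$. So the space-time convolution $\mathcal G\star\tilde F$ solves the same equation as $\tilde p$.

The bounded function $v=\int_0^t(\tilde p-\mathcal G\star\tilde F)$ then satisfies $v=D\,u*\Delta v$. Convolve $v$ in space with a Schwartz function whose Fourier transform has compact support. The result $v_1$ satisfies $\|\Delta v_1\|\le C\|v_1\|$, hence $\|v_1\|\le Cu*\|v_1\|$, and $v_1=0$ by iteration. It follows that $v=0$, and so
\begin{equation}\label{eq_lin}
\|\tilde p\|\le u*\|\tilde F\| .
\end{equation}

\textbf{Step 3: iteration.} Let $E(t)=\operatorname{ess\,sup}_{s\le t}s^{1-\mu}\|\tilde p(s)\|$. As the matrices $U$ are stochastic, Duhamel's formula gives
\[
\|\tilde U(s,t)\|\le C\int_s^t\big(\|\tilde p\|+\|\tilde\rho\|\big).
\]
From \eqref{eq_n} we get $\|\tilde\rho(t)\|\le CE(t)+C\int_0^t\|\tilde\rho\|$, so $\|\tilde\rho(t)\|\le CE(t)$ by Gronwall's lemma. Consequently
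\[
\|\tilde U(s,t)\|\le CE(t)\,t^{\mu-1}(t-s),\qquad\|\tilde F(t)\|\le CE(t)\,t^{\mu-1}.
\]
By \eqref{eq_lin}, a bound $E(t)\le M_jt^{j\mu}$ on $(0,t_*]$ implies the same bound at rank $j+1$, with
\[
M_{j+1}=C\,\frac{\Gamma((j+1)\mu)}{\Gamma((j+2)\mu)}\,M_j
\]
and $C$ independent of $j$. The bound holds for $j=0$, and the ratio of Gamma functions tends to $0$. Hence $E=0$, and the two solutions coincide. \qed

\end{document}
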